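\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newtheorem{lem}{Lemma}[section]
\newtheorem{thm}[lem]{Theorem}
\newtheorem{cor}[lem]{Corollary}
\newtheorem{prop}[lem]{Proposition}
\newtheorem{question}[lem]{Question}
\theoremstyle{definition}
\newtheorem{egs}[lem]{Examples}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\proj}{\mathbb{P}}
\newcommand{\bX}{\overline{X}}
\newcommand{\bY}{\overline{Y}}
\newcommand{\bO}{\overline{O}}
\newcommand{\Hcal}{\mathcal{H}}
\DeclareMathOperator{\Bir}{Bir}
\DeclareMathOperator{\Km}{Km}
\DeclareMathOperator{\td}{td}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Sing}{Sing}

\title{Calabi-Yau Galois covers of the known hyper-K\"ahler manifolds}
\author{Claude}
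\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Verni proved that a hyper-K\"ahler fourfold with $b_2=23$ and Picard number one has no nontrivial Galois rational cover by a Calabi-Yau manifold. We show that a projective manifold of K3$^{[n]}$-type with $n\geq 8$, or of Kum$_n$-type with $n\geq 3$, of any Picard number, has such a cover exactly when it is birational to a Hilbert scheme or a generalized Kummer variety. Moreover the covering manifold is never hyper-K\"ahler. The same holds up to Picard number $15$ for fourfolds with $b_2=23$, and up to Picard number $16$ for the other K3$^{[n]}$-types and for OG10. The bounds are optimal in dimensions four and six.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

By a \textit{Calabi-Yau manifold} we mean a complex projective manifold whose canonical bundle is trivial. We use the terminology of \cite{Ver25}. A \textit{rational cover} is a dominant rational map $\phi\colon Y\dashrightarrow X$ with $\dim Y=\dim X$. It is \textit{Galois} if $\C(Y)/\C(X)$ is Galois, and it is \textit{Calabi-Yau} or \textit{hyper-K\"ahler} if $Y$ is a manifold of that kind. We call it \textit{nontrivial} if it is not birational, and write $\Bir(\phi)$ for the group of birational automorphisms of $Y$ over $X$.

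\begin{egs}\label{egs_standard}
For a K3 surface $S$ and an abelian surface $A$, there are Galois covers
\[S^n\dashrightarrow S^{[n]},\qquad A^n\dashrightarrow \Km_n(A)\]
of the Hilbert scheme and of the generalized Kummer variety. Both are branched exactly along the Hilbert-Chow divisor.
\end{egs}

\begin{egs}\label{egs_sporadic}
A few hyper-K\"ahler Galois covers are known in low dimension.

$\bullet$ For a symplectic action of $(\Z/2)^4$ on $S$, the quotient $S^{[2]}/(\Z/2)^4$ has a resolution of K3$^{[2]}$-type with $15$ exceptional divisors (\cite{Fuj83}, \cite{BGMM}).

$\bullet$ A manifold of Kum$_3$-type has a quotient by $(\Z/2)^5$ which admits a resolution of K3$^{[3]}$-type with $16$ exceptional divisors (\cite{Flo24}, \cite{FF26}).

$\bullet$ Some manifolds of Kum$_2$-type and of OG6-type have cyclic hyper-K\"ahler covers, of degrees $3$ and $2$ (\cite{Kaw09}, \cite{MRS18}).
\end{egs}

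\subsection{Motivation}
Our subject is the hyper-K\"ahler case of \cite[Question 1.4]{Ver25}.

\begin{question}\label{quest}
Which hyper-K\"ahler manifolds have a nontrivial Calabi-Yau Galois cover?
\end{question}

Verni's main result \cite[Theorem 1.14]{Ver25} is proved for fourfolds. It says that if $b_2(X)=23$ and $\rho_X=1$, then $\Bir(\phi)$ is trivial for every Calabi-Yau rational cover $\phi$ of $X$. For K3 surfaces, Galois covers were studied by Nikulin \cite{Nik75} and Xiao \cite{Xia96}.

Other work in higher dimension starts from a known $Y$ and a known group. Bertini, Grossi, Mauri and Mazzon \cite{BGMM} treat groups induced from a surface, and Mazzon \cite{Maz26} treats groups induced from a cubic fourfold. Floccari and Fu \cite{FF26} characterize the sixfolds in the second of Examples \ref{egs_sporadic}. In Question \ref{quest}, by contrast, $Y$ may be of unknown deformation type, and the group acts only birationally.

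\subsection{Main results}
We answer Question \ref{quest} for every member of all but finitely many of the known deformation types, and up to a large Picard number for most of the others.

\begin{thm}\label{thm_main}
Let $X$ be a projective hyper-K\"ahler manifold satisfying one of the following conditions:
\begin{enumerate}[(a)]
\item $X$ is of K3$^{[n]}$-type with $n\geq 8$, or of Kum$_n$-type with $n\geq 3$;
\item $X$ is of K3$^{[n]}$-type with $3\leq n\leq 7$, or of OG10-type, and $\rho_X\leq 16$;
\item $\dim X=4$, $b_2(X)=23$ and $\rho_X\leq 15$.
\end{enumerate}
Let $\phi\colon Y\dashrightarrow X$ be a nontrivial Calabi-Yau Galois cover. Then $X$ is birational to $S^{[n]}$ or $\Km_n(A)$, in such a way that $\phi$ is branched along the Hilbert-Chow divisor, and $Y$ is not hyper-K\"ahler.
\end{thm}

\begin{cor}\label{cor_main}
Such an $X$ has no nontrivial hyper-K\"ahler Galois cover. It has a nontrivial Calabi-Yau Galois cover if and only if it is birational to $S^{[n]}$ or $\Km_n(A)$.
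\end{cor}

Examples \ref{egs_sporadic} show that Theorem \ref{thm_main} fails for K3$^{[2]}$-type with $\rho_X=16$, for K3$^{[3]}$-type with $\rho_X=17$, and for the types Kum$_2$ and OG6. We expect that no bound on $\rho_X$ is needed for K3$^{[n]}$-type with $4\leq n\leq 7$ or for OG10-type, but we do not prove this.

Two easier statements complement the theorem. In Picard number one, nothing needs to be assumed about the dimension, the Betti numbers or $Y$.

\begin{prop}\label{prop_rho1}
Let $X$ be a simply connected Calabi-Yau manifold with $\rho_X=1$. If $Y\dashrightarrow X$ is a nontrivial Galois cover, then $Y$ is of general type.
\end{prop}

The part of Verni's theorem concerning non-Galois covers extends as follows. The exception below cannot occur when $\rho_X=1$.

\begin{prop}\label{prop_bir}
Let $X$ be a hyper-K\"ahler fourfold with $b_2(X)=23$ and $\rho_X\leq 8$, and let $\phi\colon Y\dashrightarrow X$ be a Calabi-Yau rational cover. Then $\Bir(\phi)$ is trivial, unless $Y$ is the square of a K3 surface and $\Bir(\phi)$ has order two and exchanges the factors.
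\end{prop}

\subsection{Overview}
In Section \ref{sec_branch} we realize a Galois cover as a quotient map and study its fixed loci of codimension two. Section \ref{sec_reduction} reduces Theorem \ref{thm_main} to the case where $Y$ is hyper-K\"ahler.

In Section \ref{sec_few} we treat covers with few branch components. The Galois group is shown to be abelian, and its characters then produce a forbidden class of square $-2$. This follows the model of Nikulin's analysis of Kummer surfaces \cite{Nik75}.

In Section \ref{sec_high} we treat K3$^{[n]}$-type with $n\geq 8$. There the quotient is a moduli space of semistable objects, and we find a singular point on it which is incompatible with the smoothness of $Y$.

\subsection{Conventions}
We work over $\C$. Hyper-K\"ahler manifolds are projective of dimension $2n\geq 4$, except for members of deformation families. We write $\Lambda=H^2(X,\Z)$, $\Lambda^*$ for its dual and $q$ for the Beauville-Bogomolov-Fujiki form.

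We use three results from recent preprints:
\begin{itemize}
\item a hyper-K\"ahler fourfold with $b_2=23$ is of K3$^{[2]}$-type \cite{FWZ26};
\item the normal projective base of a Lagrangian fibration of a projective hyper-K\"ahler manifold is $\proj^n$ \cite{OAI26} (used only in Proposition \ref{prop_is_abelian});
\item the singularities of a projective symplectic variety with a symplectic resolution are analytically conical \cite{NO25}.
\end{itemize}

\section{The branch divisor of a Galois cover}\label{sec_branch}

Let $\phi\colon Y\dashrightarrow X$ be a Calabi-Yau Galois cover of a hyper-K\"ahler manifold, with group $G$. Let $B_1,\dots,B_r$ be the prime divisors of $X$ which ramify in $\C(Y)$, and let $B$ be their union.

\subsection{Quotient models}

\begin{prop}\label{prop_model}
After replacing $X$ and $Y$ by birational Calabi-Yau manifolds, $\phi$ is given by morphisms of normal projective varieties
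\begin{equation}\label{eq_model}
Y\xrightarrow{\ \nu\ }\bY\xrightarrow{\ \pi\ }\bX=\bY/G\xleftarrow{\ \mu\ }X,
\end{equation}
where $\nu$ is small, $\bX$ is $\Q$-factorial, and $\mu$ is a crepant resolution with exceptional locus $B$.
\end{prop}

\begin{proof}
The elements of $G$ are isomorphisms in codimension one. Let $D$ be very ample on $Y$ and put $M=\sum_{g\in G}g^*D$. The section ring of $M$ is finitely generated \cite{BCHM}, and $G$ acts on its Proj, say $Y_0$. As $|M|$ is an embedding outside codimension two, $Y_0$ and $Y$ are isomorphic in codimension one. The group $G$ preserves the symplectic form pulled back from $X$. So it acts freely in codimension one, and $Y_0/G$ is a symplectic variety.

Let $\bX$ be a small $\Q$-factorialization of $Y_0/G$, and $\bY$ its normalization in $\C(Y)$. Then $\bY$ is isomorphic to $Y$ in codimension one, hence terminal. The $\Q$-factorial terminalizations of $\bX$ and $\bY$ are birational to symplectic manifolds, so they are smooth \cite{Nam06}. They give $\mu$ and $\nu$.

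Since $\pi$ is \'etale in codimension one, $\mu$ contracts $B$. Conversely, a divisor with ramification index $e$ above a $\mu$-exceptional divisor has discrepancy $e-1$ over $\bY$, so $e>1$.
\end{proof}

Let $h$ denote an ample class on $\bX$, and also its pullbacks. The $B_i$ are orthogonal to $h$ and form a basis of a negative definite lattice $R\subset\Lambda$. In particular
\begin{equation}\label{eq_rank}
r\leq\rho_X-1.
\end{equation}
When $G$ acts biregularly, this negativity is \cite[Theorem 1.20]{Ver25}.

A \textit{mirror} of $g\in G\setminus\{1\}$ is a component of codimension two of its fixed locus in $\bY$. Symplectic resolutions are semismall, and $\Sing\bY$ has codimension at least four because $\bY$ is terminal (\cite{Kal06}, \cite{Nam01}). Hence each $B_i$ maps onto a subvariety $\Sigma\subset\bX$ of codimension two, and the mirrors are the components of the sets $\pi^{-1}(\Sigma)$.

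At a general point of $\Sigma$, the variety $\bX$ is locally $\C^2/\Gamma_\Sigma\times\C^{2n-2}$, where $\Gamma_\Sigma\subset G$ is the pointwise stabilizer of a mirror above $\Sigma$. The minimal resolution of $\C^2/\Gamma_\Sigma$ is simply connected, so $\Gamma_\Sigma$ is generated by inertia groups of divisors above $\Sigma$. Likewise, since $X$ is simply connected, the conjugates of the $\Gamma_\Sigma$ generate $G$.

Let $k_\Sigma$ be the number of exceptional curves of this minimal resolution. A divisor $B_i$ above $\Sigma$ cuts out a reduced curve $C_i$ on it, which is an orbit of the monodromy action on the Dynkin diagram. Either the components of $C_i$ are disjoint, or $C_i$ consists of two curves which meet. In the second case we call $B_i$ \textit{folded}.

For a cycle $\gamma$ of codimension two on any of the varieties in \eqref{eq_model}, set
\[\langle\gamma\rangle=(2n-1)\,q(h)\,\frac{\gamma\cdot h^{2n-2}}{h^{2n}},\]
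where $q(h)$ is always computed on $X$. Put $w_\Sigma=\langle\Sigma\rangle$, $\tau_X=\langle c_2(X)\rangle$ and $\tau_Y=\langle c_2(Y)\rangle$. The Fujiki relation gives
\begin{equation}\label{eq_dual}
q(B_i,\alpha)=\langle B_i\cdot\alpha\rangle=w_\Sigma\,(C_i\cdot\alpha)\qquad\text{for all }\alpha\in\Lambda.
\end{equation}

The next lemma is a version of the Euler number count for K3 surfaces in \cite{Xia96}.

\begin{lem}\label{lem_c2}
We have $\tau_Y=\tau_X-\delta$, where
\[\delta=\sum_\Sigma\Big(k_\Sigma+1-\frac1{|\Gamma_\Sigma|}\Big)w_\Sigma\leq\frac32\sum_\Sigma k_\Sigma w_\Sigma.\]
The inequality is strict if some $k_\Sigma\geq2$. If $Y$ is hyper-K\"ahler, then
\begin{equation}\label{eq_td}
\int_Y\td^{1/2}=|G|\Big(\frac{\tau_Y}{\tau_X}\Big)^n\int_X\td^{1/2}.
\end{equation}
\end{lem}

\begin{proof}
Cut $\bX$ by $2n-2$ general members of a very ample multiple of $h$. The preimage $S_X\subset X$ of the resulting surface is its minimal resolution, and the preimage $S_Y\subset Y$ is a smooth $G$-cover of it. Thus
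\[\chi_{\rm top}(S_Y)/|G|=\chi_{\rm top}(S_X)-\sum\big(k_\Sigma+1-1/|\Gamma_\Sigma|\big),\]
the sum being over the singular points. Adjunction gives the first formula.

By \cite{HS01}, on a hyper-K\"ahler manifold $\int\td^{1/2}$ equals $(c_2\cdot h^{2n-2})^n/(h^{2n})^{n-1}$ times a constant depending only on $n$. This gives \eqref{eq_td}.
\end{proof}

\subsection{Mirrors of hyper-K\"ahler covers}\label{sec_mirrors}
For the rest of this section $Y$ is hyper-K\"ahler.

\begin{lem}\label{lem_deform}
Diagram \eqref{eq_model} deforms, with the same group, branch classes and inertia groups, to every sufficiently small projective deformation of $X$ on which $R$ remains algebraic.
\end{lem}

\begin{proof}
Since $\bX$ is $\Q$-factorial, the curves contracted by $\mu$ span $R_\Q$. By \cite[Proposition 4.5]{BL21}, the deformations of $X$ keeping $R$ algebraic correspond to the locally trivial deformations of $\bX$, and $\mu$ deforms with them. Covers \'etale in codimension one extend to locally trivial deformations \cite[\S3]{BGL22}, so $\bY$ deforms locally trivially. Then $\nu$ deforms, again by \cite{BL21}. If the deformation of $X$ is projective, the other three spaces are K\"ahler and Moishezon with rational singularities, hence projective.
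\end{proof}

Let $\bO\subset\mathfrak{sl}_3$ be the cone of nilpotent matrices of rank at most one. By \cite[Theorem 1.1]{WW03}, a four-dimensional symplectic singularity with a small projective resolution is smooth or isomorphic to $(\bO,0)$. We apply this to the transversal slices of \cite{Kal06}, which are algebraic here by \cite{NO25}. At a general point of a component $L\subset\Sing\bY$ of dimension $2n-4$, we find that $\bY$ is locally $\bO\times\C^{2n-4}$.

A reductive group acting on the completion of a cone at its vertex can be linearized, because the automorphisms tangent to the identity form a pro-unipotent group. So an element $g\in G$ which fixes $L$ pointwise acts through an automorphism of the Lie algebra $\mathfrak{sl}_3$. We call $g$ \textit{inner along $L$} if this automorphism is inner. In that case $g$ preserves both small resolutions of $\bO$ and acts trivially on the local class group.

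A nontrivial inner automorphism of finite order fixes in $\bO$ either the origin or the nilpotent cone of one $\mathfrak{sl}_2$. An outer involution has fixed subalgebra $\mathfrak{so}_3$, which meets $\bO$ only at the origin. Consequently:

\smallskip
\noindent$(*)$ \textit{If $g$ has prime order and $L$ lies in a mirror of $g$, then $g$ is inner along $L$, and $L$ lies in no other mirror of $g$.}

\begin{prop}\label{prop_mirror}
\hfill
\begin{enumerate}[(i)]
\item Each $g\in G\setminus\{1\}$ has at most one mirror.
\item Each $\Gamma_\Sigma$ is $\Z/2$, $\Z/3$, $\Z/4$ or the quaternion group $Q_8$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $D_1,D_2$ be exceptional prime divisors on a $\Q$-factorial terminalization of $\bY/\langle g\rangle$. This is a primitive symplectic variety, so it satisfies the Fujiki relation for a form $q'$ \cite[\S5]{BL22}. We have $q'(h,D_i)=0$ and $q'(D_i)<0$. So $D_1^2D_2^2h^{2n-4}$ is a positive multiple of
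\[q'(D_1)q'(D_2)+2q'(D_1,D_2)^2>0.\]
Therefore \textit{the image of $D_1\cap D_2$ in $\bY/\langle g\rangle$ has dimension at least $2n-4$.}

(i) We may assume that $g$ has prime order. By the above, two mirrors of $g$ would meet in dimension at least $2n-4$. The fixed locus is smooth wherever $\bY$ is smooth, so they would share a component $L$ of $\Sing\bY$. This contradicts $(*)$.

(ii) Let $g$ have order $m$ and mirror $F$, and suppose first that $g$ is inner along every $L\subset F$. We claim that $m\leq3$. Let $D$ be ample on $Y$, and let $Y'\to\bY$ be the relative ample model of $\sum_j g^{j*}D$. It is a small modification on which $g$ acts. Over a general point of each $L\subset F$ it agrees with $Y$, since the local class of this divisor is that of $mD$.

Hence, away from the preimage of a subset of $F$ of dimension less than $2n-4$, the variety $Y'$ is smooth along the strict transform of $F$. There a terminalization of $Y'/\langle g\rangle$ is the minimal resolution of a family of $A_{m-1}$-singularities. If $m\geq4$, the two eigenlines of $g$ distinguish the ends of the chain, and the two end divisors are disjoint there. This contradicts the first paragraph and proves the claim.

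Squares are inner, and so are involutions by $(*)$. If $4\nmid m$, then $g$ is therefore inner and $m\leq3$. If $4\mid m$, the claim applied to $g^2$ gives $m=4$. The groups listed are the nontrivial finite subgroups of $\SL_2(\C)$ whose elements have order at most four.
\end{proof}

\section{Reduction to hyper-K\"ahler covers}\label{sec_reduction}

In this section and the next two, $X$ has one of the following types. The value of $\tau_X$ is read off from the Riemann-Roch polynomial (see \cite{Rio24}).
\[\begin{array}{c|ccc}
 & \mathrm{K3}^{[n]},\ n\geq2 & \mathrm{Kum}_n,\ n\geq3 & \mathrm{OG10}\\ \hline
N & n-1 & n+1 & 3\\
\tau_X & 6(n+3) & 6(n+1) & 48
\end{array}\]
The lattice $\Lambda$ is even and $\Lambda^*/\Lambda$ is cyclic.

We call a class \textit{exceptional} if it is stably prime exceptional in the sense of \cite[\S6]{Mar11}. The $B_i$ are exceptional. Exceptional classes are effective, and the reflections in them permute them up to sign. We need the following facts from their classification (\cite{Mar13}, \cite[Theorem 9.17]{Mar11}, \cite[\S5]{Yos16}, \cite[\S3]{MO22}).

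\begin{enumerate}[(E1)]
\item A primitive exceptional class is either \textit{short}, of square $-2$, or \textit{long}, of square $-2N<-2$ and contained in $N\Lambda^*$. For Kum$_n$-type none is short. For K3$^{[2]}$-type none lies in $2\Lambda^*$.
\item For K3$^{[n]}$-type and OG10-type, every algebraic class of square $-2$ is proportional to an exceptional class.
\item If an exceptional class $E$ is imprimitive, then $(X,E)$ is deformation equivalent to $S^{[n]}$ or $\Km_n(A)$ with its Hilbert-Chow divisor.
\end{enumerate}

\begin{lem}\label{lem_HC}
If some $B_i$ is imprimitive, the conclusions of Theorem \ref{thm_main} hold.
\end{lem}

\begin{proof}
By (E3) and the surjectivity of the period map, there are a K3 or abelian surface $S$ and a Hodge parallel transport operator $\psi$ from $X$ to $X'=S^{[n]}$ or $\Km_n(S)$ which takes $B_i$ to the Hilbert-Chow class. Let $\omega$ be general in the wall $B_i^\perp$ of the movable cone of $X$. After composing $\psi$ with reflections in $(-2)$-curves of $S$, the class $\psi(\omega)$ comes from an ample class on $S$. Then $\psi$ sends the class $\omega-\epsilon B_i$, interior to the movable cone, to an ample class. By the Torelli theorem \cite{Mar11}, $\psi$ is induced by a birational map.

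Every prime divisor of $Y$ dominates a divisor of $X$ outside $B$. By purity, the cover $S^n\dashrightarrow X'$ therefore pulls back to an \'etale cover of $Y$. If $Y$ were hyper-K\"ahler it would dominate $S^n$, which is impossible as $h^{2,0}(S^n)>1$.
\end{proof}

\textit{Until the end of Section \ref{sec_high} we assume that all the $B_i$ are primitive.} Our aim is to prove that $G$ is trivial.

\begin{lem}\label{lem_lattice}
\hfill
\begin{enumerate}[(i)]
\item Every exceptional class orthogonal to $h$ is primitive and lies in $R$. In particular, for K3$^{[n]}$-type and OG10-type, every class of square $-2$ in $\Lambda\cap R_\Q$ lies in $R$.
\item At most one $B_i$ is long.
\item At most one short $B_i$ is folded, and none is if $n=2$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) Such a class $E$ is effective and orthogonal to $h$, so $E=\sum a_iB_i$ with integers $a_i\geq0$. We have $q(E,B_i)<0$ for some $i$. Unless $E=B_i$, the reflection in $B_i$ gives an exceptional class with smaller $\sum a_i$. So $E$ is conjugate to some $B_i$, hence primitive. The last assertion follows from (E2).

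(ii) Let $a,b$ be two long components. Then $q(a,b)=\epsilon N$ with $\epsilon\in\{0,1\}$. Both $a/N$ and $b/N$ have order $N$ in the cyclic group $\Lambda^*/\Lambda$, so $a-ub\in N\Lambda$ for some $u$ prime to $N$. Pairing with $a$ and $b$ gives
\[2+u\epsilon\equiv\epsilon+2u\equiv0\pmod N.\]
Hence $(N,\epsilon)=(2,0)$ or $(3,1)$, and $u\equiv1$. In particular $X$ is not of Kum$_n$-type. The class $(a-b)/N\in\Lambda$ has square $-2$, contradicting (i).

(iii) The two curves of a folded $C_i$ are homologous in $X$. So a short folded $B_i$ lies in $2\Lambda^*$ by \eqref{eq_dual}, which (E1) forbids for $n=2$. Two such classes $a,b$ would be orthogonal and congruent modulo $2\Lambda$. Then $(a-b)/2\in\Lambda$ would have odd square.
\end{proof}

\begin{prop}\label{prop_is_HK}
If $X$ satisfies the hypotheses of Theorem \ref{thm_main}, then $Y$ is hyper-K\"ahler.
\end{prop}

\begin{proof}
Suppose not. We may replace $Y$ by an \'etale cover which splits as a product of an abelian variety and irreducible symplectic manifolds. We may also keep $\phi$ Galois: the fundamental group is a birational invariant, so the Galois closure over $X$ is still \'etale over $Y$. The new $Y$ is not hyper-K\"ahler either (see \cite[\S2.2]{Ver25}).

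The group $G$ permutes the factors, since it permutes the primitive central idempotents of $H^0(Y,\mathcal{E}nd\,T_Y)$. It does so transitively, because $h^{2,0}(X)=1$. Thus $Y$ is abelian or is a product of $k\geq2$ irreducible symplectic manifolds. We claim that in both cases
\begin{equation}\label{eq_small}
\tau_Y\leq\frac{6N}{n-1}.
\end{equation}
For abelian $Y$ we have $\tau_Y=0$.

In the second case the model $Y_0$ in the proof of Proposition \ref{prop_model} is also a product, and $G$ is generated by elements fixing subvarieties of codimension two of $Y_0$. Such an element which moves a factor must exchange exactly two factors, both of them surfaces. So $Y=\bY$ is a product of $n$ K3 surfaces, and $G$ induces the full symmetric group on the factors. In particular, some $\Sigma$ has at least $\binom n2$ mirrors above it, each the graph of an isomorphism between two factors times the remaining factors.

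Let $d$ be the $h$-degree of a fibre of the projection to one factor. Each of these mirrors has degree $4d$, while $c_2(Y)$ has degree $24nd$. Since $\pi^{-1}(\Sigma)\to\Sigma$ has degree $|G|/|\Gamma_\Sigma|$, we get
\[\frac{w_\Sigma}{\tau_Y}\geq 2\binom n2\frac{4d}{24nd}=\frac{n-1}6.\]
By \eqref{eq_dual} and (E1) we have $w_\Sigma\leq N$, and \eqref{eq_small} follows.

On the other hand, \eqref{eq_dual} shows that each $B_i$ contributes $|q(B_i)|/2$ to $\sum k_\Sigma w_\Sigma$, or twice this if it is folded. Lemmas \ref{lem_c2} and \ref{lem_lattice} and the bound \eqref{eq_rank} now give:
\begin{itemize}
\item $\tau_Y\geq30-\frac32r\geq9$ for K3$^{[2]}$-type;
\item $\tau_Y\geq6(n+3)-\frac32(r+2N)=3n+21-\frac32r>6$ for K3$^{[n]}$-type, whether $n\geq3$ and $r\leq15$, or $n\geq8$ and $r\leq20$;
\item $\tau_Y\geq48-\frac32(r+6)>16$ for OG10-type;
\item $\tau_Y>6N-3N=3N$ for Kum$_n$-type, where $r\leq1$.
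\end{itemize}
Each of these contradicts \eqref{eq_small}.
\end{proof}

\section{Covers with few branch components}\label{sec_few}

In this section $Y$ is hyper-K\"ahler.

\subsection{Abelian Galois groups}

\begin{prop}\label{prop_abelian}
If $G$ is abelian and nontrivial, then $r\geq15$. If moreover $n\geq3$, then $r\geq16$.
\end{prop}

\begin{proof}
Each $\Gamma_\Sigma$ is cyclic, say of order $m_\Sigma$. As it is central, the monodromy preserves its eigenlines and acts trivially on the Dynkin diagram. By \eqref{eq_dual}, $R$ is an orthogonal sum of lattices $R_\Sigma\simeq A_{m_\Sigma-1}(-w_\Sigma)$.

By Lemma \ref{lem_lattice}(ii), a long component is then alone above its $\Sigma$, with group $\Gamma_0$ of order two. If there is no long component, put $\Gamma_0=1$. Let $m_0=|\Gamma_0|$ and let $s$ be the number of short components, so that $s+m_0=r+1$. By Proposition \ref{prop_mirror}(i) the groups $\Gamma_\Sigma$ intersect pairwise trivially, whence
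\begin{equation}\label{eq_order}
|G|\geq r+1.
\end{equation}

For a character $\chi$ of $G$, choose an eigenfunction $\xi\in\C(Y)^\times$. Write $\frac1{|G|}\operatorname{div}_X(\xi^{|G|})$ as an integral divisor plus a rational combination $\beta_\chi$ of the $B_i$. This defines a homomorphism
\[\chi\longmapsto\beta_\chi\in(\Lambda\cap R_\Q)/R\subset\bigoplus_\Sigma R_\Sigma^*/R_\Sigma.\]
The $\Sigma$-component of $\beta_\chi$ vanishes exactly when $\chi$ is trivial on $\Gamma_\Sigma$. In particular the homomorphism is injective. If $s=0$, then $G=\Gamma_0$ and the long component is divisible by two, contrary to our assumption. So $s>0$.

Let $\chi$ range over the characters trivial on $\Gamma_0$. For $\Sigma$ with short components, the $\Sigma$-component of $\beta_\chi$ is uniformly distributed in $R_\Sigma^*/R_\Sigma\simeq\Z/m_\Sigma$, because $\Gamma_\Sigma\cap\Gamma_0=1$. The minimal norm of the $j$-th coset in $A_{m-1}^*/A_{m-1}$ is $j(m-j)/m$. Its mean over $j$ is
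\[\frac{m^2-1}{6m}\leq\frac{m-1}4,\]
with equality only for $m=2$. For $\chi\neq1$, every representative of $\beta_\chi$ has square at most $-4$, by Lemma \ref{lem_lattice}(i). Averaging over $\chi$ and using \eqref{eq_order}, we obtain
\[\frac s4\geq4\Big(1-\frac{m_0}{|G|}\Big)\geq\frac{4s}{r+1}.\]
Hence $r\geq15$.

Suppose now that $r=15$ and $n\geq3$. Equality holds throughout, so $G\simeq(\Z/2)^4$ and its involutions are the inertia elements $g_i$ of $15$ orthogonal classes $B_i$. The mirror of $g_i$ is $F_i=\pi^{-1}(\mu(B_i))$. We claim that if $B_1,B_2,B_3$ are short and $g_1g_2g_3=1$, then $\frac12(B_1+B_2+B_3)\in\Lambda^*$.

Let $\alpha\in\Lambda$. For $k\gg0$, Lemma \ref{lem_deform} allows us to assume that $\alpha+2kh$ is the class of a divisor $D$. The divisor $\pi^*\mu_*D$ is $\Q$-Cartier and its pullback to $Y$ is Cartier, so it is Cartier by the base point free theorem. It defines a $G$-linearized line bundle. The element $g_i$ acts on its restriction to $F_i$ by a constant sign. This sign is $+1$ exactly when $\mu_*D$ is Cartier at the generic point of $\mu(B_i)$, so it equals $(-1)^{q(\alpha,B_i)}$.

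The Fujiki relation gives $B_1^2B_2^2B_3^2h^{2n-6}\neq0$, so $F_1\cap F_2\cap F_3\neq\emptyset$. At a common point the product of the three signs is $1$. This proves the claim.

Finally, in a subgroup $(\Z/2)^3$ meeting $\Gamma_0$ trivially, choose distinct involutions with $g_1g_2g_3=g_1g_4g_5=1$. The classes $\frac12(B_1+B_2+B_3)$ and $\frac12(B_1+B_4+B_5)$ have square $-3/2$, so both have order two in the cyclic group $\Lambda^*/\Lambda$. Their difference lies in $\Lambda\setminus R$ and has square $-2$, contradicting Lemma \ref{lem_lattice}(i).
\end{proof}

\subsection{Commutativity of the Galois group}

\begin{prop}\label{prop_is_abelian}
Suppose that $r\leq14$, or that $n\geq3$ and $r\leq15$. Then $G$ is abelian.
\end{prop}

\begin{proof}
Let first $n=2$. Then $b_2(Y)\geq23-r\geq9$, so by \cite{Gua01} $Y$ has the same Betti and Chern numbers as $X$. Formula \eqref{eq_td} becomes $|G|=(30/\tau_Y)^2$. Here $\tau_Y$ is rational, and $\tau_Y\geq9$ as in Proposition \ref{prop_is_HK}. Thus $|G|\in\{1,4,9\}$ and $G$ is abelian. From now on $n\geq3$.

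\smallskip
\textit{Step 1: a Lagrangian fibration.} The lattice $R^\perp$ is indefinite of rank at least five, so its rational isotropic lines are dense among the real ones. Hence some primitive isotropic $f\in R^\perp$ becomes algebraic, together with $R$, on arbitrarily small deformations of $X$.

On a very general such deformation $f$ has degree zero on all curves, so it is nef up to sign. It is then the pullback of the hyperplane class under a Lagrangian fibration to $\proj^n$ (\cite{Mat17}, \cite[\S2]{MO22}). The fibration persists under small deformations keeping $f$ algebraic \cite{Mat16}. By Lemma \ref{lem_deform} we may thus assume that $X$ itself has such a fibration $\psi\colon X\to\proj^n$.

Since $f\in R^\perp$, the map $\psi$ factors through $\bX$, and its general fibre is disjoint from $B$. Let $Y\to P\to\proj^n$ be the Stein factorization. By \cite{OAI26}, $P\simeq\proj^n$. We obtain an exact sequence
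\[1\to T\to G\to G'\to1,\qquad P/G'=\proj^n.\]
The group $T$ is abelian, being the Galois group of a connected \'etale cover of a general fibre of $\psi$. So we may assume $G'\neq1$.

\smallskip
\textit{Step 2: the branch locus of $P\to\proj^n$.} This map is given by $n+1$ forms of some degree $m\geq2$. The linear transformations preserving these forms make up a group of order $m|G'|=m^{n+1}$, so the forms generate its ring of invariants. It is therefore a reflection group all of whose degrees equal $m$.

By the Shephard-Todd classification, its irreducible factors have rank one or two. A factor of rank one gives one branch hyperplane. A factor of rank two is branched along a union of lines through the origin, and there are at least three as the factor is not abelian. So the branch locus consists of at least $n+1$ hyperplanes, and of exactly $n+1$ only if $G'$ is the diagonal group $(\Z/m)^n$.

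\smallskip
\textit{Step 3: counting components.} Let $H$ be a branch hyperplane, with ramification index $e_H$, and let $p$ be a prime dividing $e_H$. The components of $\psi^*H$ outside $B$ are unramified in $Y$, so their multiplicities are divisible by $e_H$. Let $u=\sum m_iB_i$ be the remaining part of $\psi^*H$, and let $R_H$ be the lattice spanned by its components. Different hyperplanes give orthogonal lattices.

We have $f-u\in p\Lambda$, and $u\notin pR_H$ because $f$ is primitive. Since $f$ is isotropic and orthogonal to $R_H$, the lattice $R_H+\Z u/p$ is a proper even overlattice of $R_H$. In particular $R_H\neq0$.

Even definite lattices of rank $1,2,3,4$ have discriminant at least $2,3,4,4$. So in these ranks $R_H$ has discriminant at least $8,12,16,16$. By Hadamard's inequality, if all its components are short then $R_H$ has rank at least four, and in rank four they are orthogonal and $p=2$.

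At most one hyperplane carries a long component, so $r\geq4n+1$. This leaves only K3$^{[3]}$-type, with exactly four hyperplanes, one of which carries a long component of square $-4$. For that hyperplane Hadamard's inequality gives rank at least three, with orthogonal components and $p=2$ in rank three. So $r=15$ and all the $B_i$ are orthogonal.

\smallskip
\textit{Step 4: the remaining case.} For each $H$, the only nonzero element of $\frac12R_H/R_H$ with even square is half the sum of the components. Thus all $m_i$ are odd. As $e_H$ divides $m_i$ times the ramification index of $B_i$, the latter is even. Each $\Sigma$ carries a single $B_i$, so $|\Gamma_\Sigma|\leq3$. It follows that all $\Gamma_\Sigma$ have order two, that $e_H=2$, and that $G'\simeq(\Z/2)^3$. Moreover the inertia elements above $H$ map to the reflection of $G'$ attached to $H$.

Lemma \ref{lem_c2} gives $\tau_Y=36-\frac32(14+2)=12$. Since $\int_X\td^{1/2}=9/16$, we get $\int_Y\td^{1/2}=|G|/48$. Jiang \cite{Jia23} proved that $\int\td^{1/2}<1$ for hyper-K\"ahler manifolds of dimension at least four. Hence $|T|\leq5$.

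By Proposition \ref{prop_mirror}(i), inertia elements of different $B_i$ are not conjugate. So each of the three hyperplanes with four components gives a coset of $T$ containing four pairwise nonconjugate involutions. Sylow's theorem excludes $|T|=5$, so $|T|=4$. These cosets are stable under conjugation, hence consist of central elements. They generate $G$, which is therefore abelian.
\end{proof}

\section{Covers of K3$^{[n]}$-type manifolds in high dimension}\label{sec_high}

This section proves the following statement, with no bound on $r$.

\begin{prop}\label{prop_high}
If $X$ is of K3$^{[n]}$-type with $n\geq8$ and $Y$ is hyper-K\"ahler, then $G$ is trivial.
\end{prop}

Suppose that $G\neq1$, so that $R\neq0$. Throughout, $N=n-1\geq7$.

\subsection{The quotient as a moduli space}
Let $\widetilde\Lambda\supset\Lambda$ be the Mukai lattice of $X$ \cite[\S9]{Mar11}, with pairing $(\ ,\ )$. Let $v$ generate $\Lambda^\perp$, so that $v^2=2N$. By Lemma \ref{lem_deform} we may assume $\rho_X\geq13$. The algebraic part of $\widetilde\Lambda$ then contains a unimodular hyperbolic plane, so $\widetilde\Lambda$ is the Mukai lattice of a projective K3 surface $S$.

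Replace $h$ by a very general real ample class on $\bX$. The algebraic classes orthogonal to $h$ then form the lattice
\[\Hcal=\widetilde\Lambda\cap(\Q v+R_\Q),\]
of signature $(1,r)$. Fix a small $\eta\in R_\R$ with all $(\eta,B_i)>0$. Call $x\in\Hcal$ \textit{positive} if $x^2\geq-2$ and $(x,v+\eta)>0$. Then either $(x,v)>0$, or $x$ is an effective class of square $-2$ in $R$.

For a suitable choice of orientation, \cite[Theorem 1.1]{Bri08} provides a stability condition $\sigma$ on $S$ with central charge $x\mapsto(x,-v-\eta+ih)$. Its stable objects of phase one have positive classes. For a primitive positive $u$, we use the following facts.
\begin{itemize}
\item For general $\sigma'$ near $\sigma$, the moduli space $M_{\sigma'}(u)$ is nonempty of dimension $u^2+2$. If $u^2\geq0$, then $h$ induces a big and nef class on it, which vanishes exactly on the curves contracted by $M_{\sigma'}(u)\to M_\sigma(u)$ \cite{BM14a}.
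\item The space $M_\sigma(u)$ is normal and irreducible. At a polystable object it is analytically isomorphic to the quiver variety of the Ext-quiver of that object \cite{AS25}.
\end{itemize}

A short $B_i$ is not a sum of two or more positive classes, so it is the class of a $\sigma$-stable spherical object $S_i$. The next lemma is a variant of the criterion for totally semistable walls in \cite[Theorem 5.7]{BM14b}.

\begin{lem}\label{lem_stable}
Let $u$ be primitive and positive with $u^2\geq0$. Assume that $(u,x)\geq0$ for all positive $x$ with $x^2=-2$. If $u^2>0$, assume also that $(u,x)\neq1$ for all isotropic $x\in\Hcal$. Then there is a $\sigma$-stable object of class $u$.
\end{lem}

\begin{proof}
Otherwise a general object of $M_{\sigma'}(u)$ has Jordan-H\"older factors of classes $u_1,\dots,u_k$ with $k\geq2$. None is proportional to $u$. By bigness, $u^2+2\leq\sum(u_i^2+2)$. The numbers $(u,u_i)$ are nonnegative with sum $u^2$. So $(u,u_i)\leq u_i^2+1$ for some $i$, and then $u_i^2\geq0$.

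The Hodge index theorem gives $u^2u_i^2<(u,u_i)^2$. Together with $(u,u_i)\leq u^2$, this forces $u^2>0$ and $(u,u_i)=u_i^2+1$. If $u_i^2=0$ we contradict the hypothesis. If $u_i^2>0$, the same inequalities give $u^2=u_i^2+2$. Then $u-u_i$ is isotropic and $(u,u-u_i)=1$, again a contradiction.
\end{proof}

By \cite[Theorems 5.7 and 12.3]{BM14b}, an isotropic $w\in\Hcal$ with $(w,v)=1$ gives an exceptional class of Hilbert-Chow type orthogonal to $h$. By Lemma \ref{lem_lattice}(i) there is no such $w$. By the same theorems, a long component $B_i$ gives an isotropic $w\in\Hcal$ with $(w,v)=2$.

Lemma \ref{lem_stable} thus applies to $v$, so $M_{\sigma'}(v)\to M_\sigma(v)$ is the birational contraction defined by $h$. The manifolds $X$ and $M_{\sigma'}(v)$ have the same Mukai lattice and vector $v$, and $h$ is big and nef on both. By the Torelli theorem \cite{Mar11} there is a birational map between them preserving $h$. Therefore
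\[\bX\simeq M_\sigma(v).\]

\subsection{Long components}

\begin{lem}\label{lem_long}
There is no isotropic $w\in\Hcal$ with $(w,v)=2$. In particular all $B_i$ are short.
\end{lem}

\begin{proof}
Suppose that $w$ exists, and set $u=v-2w$. Both $w$ and $u$ are primitive, and $u^2=2N-8>0$. For $x\in\Hcal$ write $j=(x,v)$ and $a=(x,w)$. Projecting to the plane spanned by $v$ and $w$ gives
\[x^2\leq aj-\tfrac N2a^2\leq aj-\tfrac72a^2.\]
If $x$ is positive of square $-2$, this excludes both $a<0$ and $j\leq2a-1$. If $x$ is isotropic and $j=2a+1$, it forces $j=1$, which is impossible. By Lemma \ref{lem_stable} there are stable objects $Q$ and $E$ of classes $w$ and $u$.

At $E\oplus Q^{\oplus2}$ the quiver variety is, up to a smooth factor, the ADHM space of rank two and charge two. Its smooth locus is the space of framed $\mathrm{SU}(2)$-instantons of charge two, whose fundamental group is $\Z/2$ \cite{Hur86}. So $\pi$ has local degree at most two there.

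At the nearby points $E\oplus Q_1\oplus Q_2$ with $Q_1\not\simeq Q_2$, the transversal singularity is $(\C^2/\pm1)^2$. Its only terminal cover of degree at most two which is \'etale in codimension one is $\C^4/\pm1$. This is singular and $\Q$-factorial, contradicting the existence of the small resolution $\nu$.
\end{proof}

\subsection{Short components}
By Lemma \ref{lem_long} and Proposition \ref{prop_mirror}(ii), $R$ is now a sum of root lattices of types $A_1$, $A_2$, $A_3$ and $D_4$. Every $x\in\Hcal$ can be written as
\begin{equation}\label{eq_proj}
x=\frac j{2N}v+x_R,\qquad j=(x,v),\quad x_R\in R^*,\quad -x_R^2=\frac{j^2}{2N}-x^2.
\end{equation}

Squares in $R^*$ lie in $\frac1{12}\Z$, so \textit{no class has $j=1$}. Moreover, \textit{no isotropic class has $1\leq j\leq3$}. Indeed, only $j=3$ remains to be excluded. In that case $-x_R^2=9/2N<2/3$, so $x_R$ is half a root of an $A_1$ summand and $N=9$. But then $v=6x-6x_R$ is divisible by three.

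Fix an irreducible summand of $R$. Define $\lambda=\sum m_iB_i$, supported on this summand, by the following table, where the central node of $D_4$ is listed second.
\[\begin{array}{c|cccc}
 & A_1 & A_2 & A_3 & D_4\\ \hline
m_i & (2) & (2,1) & (2,2,1) & (2,2,1,1)\\
d_i=-(\lambda,B_i) & (4) & (3,0) & (2,1,0) & (2,0,0,0)
\end{array}\]
In each case $\lambda$ is a sum of two roots, and $u=v-\lambda$ has $u^2\geq6$.

We may assume that $u$ is primitive. For $A_1$ and $A_3$ this follows from $(u,B_i)=d_i$ and the primitivity of $v$. For $A_2$ and $D_4$, the class $u$ can only be divisible by $3$ and $2$ respectively. Two choices of $\lambda$ related by a symmetry of the diagram differ by a class of square $-6$ and $-4$ respectively. This class is primitive, so one of the choices works.

\begin{lem}
There is a $\sigma$-stable object $E$ of class $u$.
\end{lem}

\begin{proof}
We check the hypotheses of Lemma \ref{lem_stable}. Given $x$, let $\alpha$ be whichever of the two roots maximizes $a=(x,\alpha)$. Then $(x,u)\geq j-2a$, and \eqref{eq_proj} gives $a^2\leq j^2/7-2x^2$.

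Suppose that $x$ is positive of square $-2$ with $(x,u)<0$. Since all $d_i\geq0$ we have $j\neq0$, so $2\leq j\leq2a-1$. The inequality $7a^2\leq(2a-1)^2+28$ forces $a=2$. Then $x+\alpha$ is isotropic with $j\leq3$, which is excluded.

Suppose that $x$ is isotropic with $(x,u)=1$. Then $4\leq j\leq2a+1$, so $a\geq2$. This contradicts $7a^2\leq(2a+1)^2$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop_high}]
At $E\oplus\bigoplus S_i^{\oplus m_i}$, the variety $\bX$ is locally a smooth factor times the Nakajima quiver variety $Z$ of our Dynkin diagram, with dimension vector $(m_i)$ and framing $(d_i)$ \cite{Nak94}. It is a cone of dimension $-\lambda^2$. It has a single stratum of codimension two, with transversal singularity $\C^2/\Gamma$ of the same Dynkin type. Its Poisson structure vanishes at the vertex, since the bracket has degree $-2$ and nonconstant homogeneous functions have degree at least two.

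The germ of $\bY$ at a point above defines a cover $\widetilde Z\to Z$, \'etale in codimension one, with Galois group $K\supset\Gamma$. A resolution of $Z$ is simply connected \cite{Tak03}, so $K$ is generated by the conjugates of $\Gamma$. We record that

\smallskip
\noindent$(**)$ \textit{it is impossible that $\widetilde Z$ is smooth and $K=\Gamma$.}
\smallskip

\noindent Indeed, $Z$ would be locally the product of $\C^2/\Gamma$ and a symplectic manifold of positive dimension, so its Poisson structure would not vanish at the vertex.

\smallskip
\textit{Types $A_1$, $A_2$, $A_3$.} By \cite{Nak94} and \cite{Maf05}, $Z$ is respectively:
\begin{itemize}
\item the closure of the nilpotent orbit of type $(2,2)$ in $\mathfrak{sl}_4$;
\item the nilpotent cone of $\mathfrak{sl}_3$;
\item the Slodowy slice in the nilpotent cone of $\mathfrak{sl}_4$ attached to the upper left $\mathfrak{sl}_2$.
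\end{itemize}
The Springer resolutions have $b_2=1,2,3$, which is their number of exceptional divisors. So $\bX$ is analytically $\Q$-factorial at our point.

Conjugation by $\diag(1,\dots,1,t)$, with $|t|=1$, preserves $Z$. The smooth locus $Z^\circ$ lies in a nilpotent orbit whose fundamental group is cyclic of order $|\Gamma|$ and generated by any orbit of this circle. The circle also fixes a point of the stratum of codimension two, namely a matrix of Jordan type $(2,1,1)$, $(2,1)$ or $(3,1)$ whose last row and column vanish. A small circle orbit near that point must therefore generate the local fundamental group $\Gamma$.

It follows that a generator of $\Gamma\subset K$ is obtained by lifting the circle action to the cover of $Z^\circ$ and turning once. Such a deck transformation is central in $K$ and homotopic to the identity. Hence $K=\Gamma$. Moreover $K$ acts trivially on $H^2$ of the cover of $Z^\circ$. As $\nu$ is small, this is also $H^2$ of a neighbourhood of the corresponding fibre of $\nu$.

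If $D$ is ample on $Y$, then $\sum_{g\in K}g^*D$ is therefore positive on every curve in this fibre. But locally it is the pullback of a Weil divisor on $\bX$, which is $\Q$-Cartier. So the fibre is a point and $\widetilde Z$ is smooth, contradicting $(**)$.

\smallskip
\textit{Type $D_4$.} Here $\dim Z=4$ and $\Gamma=Q_8$. The group $\SL_2$ of the framing acts nontrivially on $Z$. The ring $\C[Z]$ is generated by traces of cycles and by matrix entries of paths from the framing to itself. So it is generated by irreducible $\SL_2$-modules of dimension at most three.

The action lifts to $\widetilde Z$ and commutes with $K$. As in Section \ref{sec_mirrors}, the germ of $\widetilde Z$ at the vertex is $\C^4$ or $\bO$, and we may linearize the action of $\SL_2\times K$.

In the case of $\C^4$, the group $\SL_2$ commutes with $Q_8$, so it acts only on the plane fixed by $Q_8$. Then $K$ preserves this plane and normalizes $\Gamma$. Thus $K=\Gamma$, contradicting $(**)$.

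In the case of $\bO$, a cyclic subgroup of order four of $Q_8$ acts by inner automorphisms. The principal $\SL_2$ has trivial centralizer in $\mathrm{PGL}_3$. So our $\SL_2$ is the upper left one, and the cyclic subgroup lies in its centralizer $T=\{\diag(1,1,t)\}$.

Write the matrices in $\bO$ as $(a_ib_j)$. In a monomial of $T$-weight $k$, the degrees in $(a_1,a_2)$ and in $(b_1,b_2)$ differ by $|k|$. By the Clebsch-Gordan rule, every irreducible $\SL_2$-module of functions of weight $k$ has dimension at least $|k|+1$. The generators of $\C[Z]$ involve only weights divisible by four, so they are $T$-invariant. This is absurd, since $\widetilde Z\to Z$ is finite.
\end{proof}

\section{Proofs of the main results}

\begin{proof}[Proof of Theorem \ref{thm_main} and Corollary \ref{cor_main}]
In case (c), $X$ is of K3$^{[2]}$-type by \cite{FWZ26}. If some $B_i$ is imprimitive, we conclude by Lemma \ref{lem_HC}. Otherwise $Y$ is hyper-K\"ahler by Proposition \ref{prop_is_HK}.

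For K3$^{[n]}$-type with $n\geq8$, Proposition \ref{prop_high} gives $G=1$. For Kum$_n$-type we have $r\leq1$, by (E1) and Lemma \ref{lem_lattice}(ii). In cases (b) and (c), \eqref{eq_rank} gives $r\leq15$ and $r\leq14$ respectively. In these three cases Propositions \ref{prop_is_abelian} and \ref{prop_abelian} give $G=1$. This contradicts the nontriviality of $\phi$.

The corollary follows from the theorem and Examples \ref{egs_standard}.
\end{proof}

To see that the bounds are optimal, apply Lemma \ref{lem_deform} to the first two of Examples \ref{egs_sporadic}. A very general deformation keeping $R$ and $h$ algebraic has Picard number $r+1$, that is $16$ and $17$ respectively.

\begin{proof}[Proof of Proposition \ref{prop_rho1}]
We may assume that $Y$ is smooth and projective and that $\phi$ is a morphism. Then $K_Y$ is the ramification divisor. The branch divisor $B$ is nonzero by purity, hence ample. As in the proof of \cite[Proposition 1.19]{Ver25}, every component of $\phi^*B$ lies in the ramification divisor: either it is contracted, or it dominates a component of $B$ and ramifies because $\phi$ is Galois. So $K_Y\geq\epsilon\phi^*B$ for some $\epsilon>0$, and $K_Y$ is big.
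\end{proof}

\begin{proof}[Proof of Proposition \ref{prop_bir}]
The rational transcendental lattice of $X$ has rank at least $15$, and it embeds in $H^2$ of each Beauville-Bogomolov factor of $Y$. This excludes abelian surfaces. An abelian fourfold is excluded by \cite[Corollary 2.5]{Ver25}, which gives $b_4\geq120$. By \cite[\S2.2]{Ver25}, $Y$ is hyper-K\"ahler or a product of two K3 surfaces. In the first case it is of K3$^{[2]}$-type, by \cite{Gua01} and \cite{FWZ26}. Each factor has Picard number at most $8$.

It suffices to show that no factor has a symplectic birational automorphism $g$ of prime order $p$. Such a $g$ acts nontrivially on $H^2$. Its coinvariant lattice $L$ is algebraic and orthogonal to the average of an ample class. So $L$ is negative definite of rank $k\leq7$, and has no class of square $-2$, since a nonzero multiple of such a class is effective.

The action extends to a unimodular lattice with the same coinvariant lattice, so $(1-g)L^*\subset L$. Hence $|\det L|\leq p^{k/(p-1)}\leq2^k$. Hermite's constant is less than $2$ in rank at most seven, so $L$ has a nonzero vector of norm less than $4$. This is a contradiction.
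\end{proof}

\end{document}
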